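\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\DeclareMathOperator{\Tr}{Tr}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ablowitz-Ladik Lax pairs via symmetric factors]{Lax pairs for the
Ablowitz-Ladik system via the symmetry of the CMV factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{N} Nenciu showed that the Hamiltonian flows of the periodic
defocusing Ablowitz-Ladik hierarchy are Lax equations for the extended
CMV matrix. We give a short, self-contained proof, valid for every
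period. Because the two factors of the CMV matrix are symmetric and
tridiagonal, the theorem can be read off from a single product of
$2\times2$ matrices. The same argument covers the finite and infinite
systems.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of \cite{N},
which puts the defocusing Ablowitz-Ladik (AL) hierarchy in Lax form.

The basic equation of the hierarchy \cite{AL1,AL2} is
\begin{equation}\label{AL}
-i\dot\alpha_j=\rho_j^2(\alpha_{j+1}+\alpha_{j-1})-2\alpha_j,
\qquad \rho_j=\sqrt{1-|\alpha_j|^2},
\end{equation}
with each $\alpha_j$ in the open unit disk $\mathbb D$. For sequences of
period $p$ the phase space is $\mathbb D^p$, and the Poisson bracket is
\begin{equation}\label{PB}
\{f,g\}=i\sum_{j=0}^{p-1}\rho_j^2
\left[\frac{\partial f}{\partial\bar\alpha_j}\frac{\partial g}{\partial\alpha_j}
-\frac{\partial f}{\partial\alpha_j}\frac{\partial g}{\partial\bar\alpha_j}\right].
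\end{equation}
Nenciu and Simon \cite[Section~11.11]{Simon} connected this system with
orthogonal polynomials on the unit circle, the $\alpha_j$ being the
Verblunsky coefficients. The Lax operator of \cite{N} comes from that
theory. It is the two-sided version $\E=\LL\M$ of the five-diagonal
unitary matrix of Cantero, Moral, and Vel\'azquez \cite{CMV}.

We know of three earlier approaches to the Lax equations. The original
one \cite{N}, modeled on van Moerbeke's treatment of the Toda lattice
\cite{vanM}, works with the entries of $\E$. It uses four six-term
formulae for the derivatives of the Hamiltonians, a lemma on stair-shaped
matrices, and a reduction to eight identities, which are then verified
one at a time.

The second approach is geometric. Li \cite{Li} and Killip and Nenciu
\cite{KN} showed that finite CMV matrices of fixed determinant form a
symplectic leaf of the Sklyanin (or Gelfand-Dikij) bracket, and \cite{KN}
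identifies the induced bracket with the AL bracket. Li and Nenciu
\cite{LN} developed the periodic analogue on a loop group. In this
setting the Lax form follows from $r$-matrix theory, and the work lies in
constructing the Poisson structure and identifying the leaf and its
bracket.

The third approach, due to Gesztesy, Holden, Michor, and Teschl
\cite{GHMT}, defines the hierarchy by zero-curvature recursions. It
matches the recursion coefficients with matrix elements built from powers
of the Lax operator and its factors, and obtains the Hamiltonian
formalism for summable sequences from expansions of the Green's function.

As in \cite[Corollary~2.5]{Li} and \cite{LN}, we split the Lax equation
into one equation for $\LL$ and one for $\M$. Those two equations are
therefore not new. Our contribution is to derive them in a few lines from
\eqref{PB} itself, using that $\LL$ and $\M$ are symmetric. The symmetry
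has two effects. First, the gradient of the $n$th Hamiltonian with
respect to either factor is a palindrome in $\LL$ and $\M$, hence
symmetric, and this collapses each of the six-term formulae to a single
entry of $\E^n$, divided by $\pm\rho_j$. Second, each factor equation
needs checking only on and below the diagonal, where its right-hand side
can be read off at sight. The equation for the conjugate Hamiltonian,
which accounts for four of the eight identities in \cite{N}, then follows
from unitarity. No $r$-matrix, recursion, or spectral theory is needed,
and we use no result from the papers cited.

Section~\ref{Main} contains the definitions, the theorem, and its
standard consequences. The proof is in Section~\ref{Proof}.
Sections~\ref{Finite} and~\ref{Infinite} apply the same argument to the
finite and infinite systems.

\section{The Main Result in the Periodic Case}\label{Main}

Let $p\geq1$ be any integer, even or odd, and extend
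$(\alpha_0,\ldots,\alpha_{p-1})\in\mathbb D^p$ to $\mathbb Z$ by
$\alpha_{j+p}=\alpha_j$. Let $\Theta_j$ be the doubly-infinite matrix
which has the block
$$
\begin{pmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix}
$$
in rows and columns $j,j+1$, and zeros elsewhere. Put
$$
\LL=\sum_{j\text{ even}}\Theta_j,\qquad
\M=\sum_{j\text{ odd}}\Theta_j,\qquad \E=\LL\M.
$$
The matrices $\LL$ and $\M$ are unitary, tridiagonal, and symmetric.
Here symmetric refers to the transpose $B^t$, not to the adjoint $B^*$.
All matrices below are banded, so their products involve only finite
sums.

The Hamiltonians are
$$
K_n=\frac1n\sum_{k=0}^{p-1}(\E^n)_{kk},\qquad n\geq1.
$$
Equation \eqref{AL} is generated by
$2\Re K_1-2\sum_{j=0}^{p-1}\log\rho_j^2$. We write $B_+$ for the strictly
upper triangular part of $B$ plus half of its diagonal, and $\E^n_+$ for
$(\E^n)_+$. The bracket of a matrix with a function is taken entry by
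entry.

\begin{theorem}[Nenciu \cite{N}]\label{LP}
For all $p\geq1$ and $n\geq1$,
\begin{equation}\label{LPK}
\{\E,K_n\}=[\E,i\E^n_+]
\end{equation}
and
\begin{equation}\label{LPKbar}
\{\E,\bar K_n\}=[\E,i(\E^n_+)^*].
\end{equation}
\end{theorem}

To treat both parities of $p$ together, we write $K_n$ as a trace over
two periods. For banded matrices with $B_{k+2p,l+2p}=B_{kl}$, let
$\tau(B)=\sum_{k=0}^{2p-1}B_{kk}$. Then $\tau(BC)=\tau(CB)$, since each
side is the sum of $B_{kl}C_{lk}$ over the pairs $(k,l)\in\mathbb Z^2$
modulo $(2p,2p)$. Shifting both matrix indices by $p$ fixes $\LL$ and
$\M$ if $p$ is even, and interchanges them if $p$ is odd. It therefore
takes $\E^n$ either to itself or to $(\M\LL)^n=(\E^n)^t$. In both cases
the diagonal of $\E^n$ has period $p$, so
\begin{equation}\label{Ktau}
2nK_n=\tau(\E^n).
\end{equation}

\begin{coro}[\cite{N}]
For all $m,n\geq1$,
\begin{align*}
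\{\E,2\Re K_n\}&=[\E,i\E^n_++i(\E^n_+)^*],\\
\{\E,2\Im K_n\}&=[\E,\E^n_+-(\E^n_+)^*],
\end{align*}
and $\{K_m,K_n\}=\{K_m,\bar K_n\}=0$.
\end{coro}

\begin{proof}
The displayed equations are linear combinations of \eqref{LPK} and
\eqref{LPKbar}. By \eqref{Ktau} and the Leibniz rule,
$2m\{K_m,K_n\}=\tau([\E^m,i\E^n_+])=0$, and likewise for $\bar K_n$.
\end{proof}

\section{The Periodic Case: Proof of Theorem~\ref{LP}}\label{Proof}

Fix $n\geq1$ and set
$$
A=\E^n,\qquad X=\M(\LL\M)^{n-1},\qquad Y=(\LL\M)^{n-1}\LL.
$$
The words $X$ and $Y$ are palindromes in symmetric matrices, so they are
symmetric. Moreover,
\begin{equation}\label{AXY}
A=\LL X=Y\M,\qquad A^t=X\LL=\M Y.
\end{equation}

The first lemma gives the equations of motion of the coefficients.

\begin{lemma}\label{Motion}
Let $B=A$ if $j$ is even, and $B=A^t$ if $j$ is odd. Then
\begin{gather*}
\{\bar\alpha_j,K_n\}=-i\rho_jB_{j,j+1},\qquad
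\{\alpha_j,K_n\}=-i\rho_jB_{j+1,j},\\
\{\rho_j,K_n\}=\tfrac i2\rho_j(B_{jj}-B_{j+1,j+1}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $Z_j=X$ for $j$ even and $Z_j=Y$ for $j$ odd. By \eqref{Ktau} and the
cyclicity of $\tau$,
$$
2\,dK_n=\tau(\E^{n-1}d\E)=\tau(X\,d\LL)+\tau(Y\,d\M)
=\sum_{j=0}^{2p-1}\Tr(Z_j\,d\Theta_j).
$$
The shift by $p$ takes the pair $(Z_j,\Theta_j)$ to
$(Z_{j+p},\Theta_{j+p})$. So the summand has period $p$, and
\begin{equation}\label{dK}
dK_n=\sum_{j \bmod p}\Tr(Z_j\,d\Theta_j).
\end{equation}
The differentials $d\alpha_j$ and $d\bar\alpha_j$ occur only in the $j$th
term.

Now fix $j$, write $\alpha=\alpha_j$ and $\rho=\rho_j$, and let
$\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ be the block
of the symmetric matrix $Z_j$ in rows and columns $j,j+1$. Since
$B=\LL X$ for $j$ even and $B=\M Y$ for $j$ odd, the corresponding block
of $B$ is
\begin{equation}\label{block}
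\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}
\begin{pmatrix}x&y\\y&z\end{pmatrix}
=\begin{pmatrix}\bar\alpha x+\rho y&\bar\alpha y+\rho z\\
\rho x-\alpha y&\rho y-\alpha z\end{pmatrix}.
\end{equation}
Using $2\rho\,d\rho=-\alpha\,d\bar\alpha-\bar\alpha\,d\alpha$, we get
$$
\Tr(Z_j\,d\Theta_j)=x\,d\bar\alpha+2y\,d\rho-z\,d\alpha
=\frac{B_{j+1,j}}{\rho}\,d\bar\alpha-\frac{B_{j,j+1}}{\rho}\,d\alpha.
$$
By \eqref{PB} and \eqref{dK}, this gives the first two formulae. These,
the expression for $d\rho$, and \eqref{block} give the third:
\begin{align*}
\{\rho,K_n\}&=\tfrac i2(\alpha B_{j,j+1}+\bar\alpha B_{j+1,j})\\
&=\tfrac i2\rho(\bar\alpha x+\alpha z)
=\tfrac i2\rho(B_{jj}-B_{j+1,j+1}).\qedhere
\end{align*}
\end{proof}

The second lemma produces the same expressions from linear algebra alone.

\begin{lemma}\label{Tri}
Let $S$ be symmetric and tridiagonal, with $s_k=S_{k+1,k}$, and suppose
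that $BS=SB^t$. Then $V=S(B^t)_+-B_+S$ is symmetric and tridiagonal, and
\begin{equation}\label{V}
\begin{aligned}
V_{kk}&=s_{k-1}B_{k,k-1}-s_kB_{k,k+1},\\
V_{k+1,k}&=\tfrac12s_k(B_{kk}-B_{k+1,k+1}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Every matrix $C$ satisfies $(C^t)_++(C_+)^t=C^t$. Taking $C=B$ and
$C=B^t$, we find $V-V^t=SB^t-BS=0$. As $S$ is tridiagonal and $B_+$,
$(B^t)_+$ are upper triangular,
$$
V_{lk}=\sum_{l-1\leq m\leq k}S_{lm}\bigl((B^t)_+\bigr)_{mk}
-\sum_{l\leq m\leq k+1}(B_+)_{lm}S_{mk}.
$$
For $l>k+1$ both sums are empty. For $l=k+1$ each has one term. For $l=k$
each has two, and the terms $\frac12S_{kk}B_{kk}$ cancel. What remains is
\eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LP}]
By \eqref{AXY}, Lemma~\ref{Tri} applies to $(S,B)=(\LL,A)$ and to
$(S,B)=(\M,A^t)$. If $\Theta_j$ is one of the blocks of $S$, then
$s_j=\rho_j$ and $s_{j\pm1}=0$. So $V$ has the same block diagonal form
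as $S$, with
\begin{gather*}
V_{jj}=-\rho_jB_{j,j+1},\qquad V_{j+1,j+1}=\rho_jB_{j+1,j},\\
V_{j,j+1}=V_{j+1,j}=\tfrac12\rho_j(B_{jj}-B_{j+1,j+1}).
\end{gather*}
The entries of $S$ in these positions are $\bar\alpha_j$, $-\alpha_j$,
and $\rho_j$. Thus Lemma~\ref{Motion} says exactly that $\{S,K_n\}=iV$,
that is,
\begin{equation}\label{factors}
\begin{aligned}
\{\LL,K_n\}&=i\bigl(\LL(A^t)_+-A_+\LL\bigr),\\
\{\M,K_n\}&=i\bigl(\M A_+-(A^t)_+\M\bigr).
\end{aligned}
\end{equation}
In $\{\E,K_n\}=\{\LL,K_n\}\M+\LL\{\M,K_n\}$ the two terms containing
$(A^t)_+$ cancel, leaving $i(\E A_+-A_+\E)$. This is \eqref{LPK}.

The bracket \eqref{PB} satisfies $\overline{\{f,g\}}=\{\bar f,\bar g\}$,
so the adjoint of \eqref{LPK} is
$$
\{\E^*,\bar K_n\}=[\E^*,i(A_+)^*].
$$
In other words, the derivations $\{\,\cdot\,,\bar K_n\}$ and
$[\,\cdot\,,i(A_+)^*]$ agree on $\E^*=\E^{-1}$. Any derivation $D$
satisfies $D\E=-\E\,D(\E^{-1})\,\E$, so they agree on $\E$. This is
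\eqref{LPKbar}.
\end{proof}

\begin{remark}
Differentiating $K_n$ by cyclicity of the trace, and treating odd periods
by a shift and a transposition, are ideas from \cite{N}.
Lemma~\ref{Motion} is related to the matrix-element formulae of
\cite[Section~3]{GHMT}. Lemma~\ref{Tri} adapts the classical argument
that the Toda flows keep a Jacobi matrix tridiagonal. Equations
\eqref{factors} are the complex form of the factor equations obtained
from the Sklyanin bracket in \cite{Li,LN}.
\end{remark}

\section{The Finite Case}\label{Finite}

In \cite{N} the finite system is treated as a degenerate periodic one.
The argument above also applies to it directly.

Let $N\geq2$. Fix $\alpha_{-1}=-1$ and a number $\alpha_{N-1}$ of modulus
one, and let $\alpha_0,\ldots,\alpha_{N-2}$ vary in $\mathbb D$. The sum
in \eqref{PB} now runs over $0\leq j\leq N-2$. Let $\LL_f$ and $\M_f$
consist of rows and columns $0,\ldots,N-1$ of $\LL$ and $\M$. In them,
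$\Theta_{-1}$ and $\Theta_{N-1}$ are reduced to the constant $1\times1$
blocks $1$ and $\bar\alpha_{N-1}$. Put $\C_f=\LL_f\M_f$ and
$K_n^f=\frac1n\Tr(\C_f^n)$.

\begin{theorem}[\cite{N,KN}]\label{LPfinite}
For all $n\geq1$,
$$
\{\C_f,K_n^f\}=[\C_f,i(\C_f^n)_+],\qquad
\{\C_f,\bar K_n^f\}=[\C_f,i((\C_f^n)_+)^*].
$$
\end{theorem}

\begin{proof}
The factors are again unitary, symmetric, and tridiagonal. Cyclicity of
the ordinary trace gives \eqref{dK}, summed over $0\leq j\leq N-2$, and
hence Lemma~\ref{Motion} for these $j$. Lemma~\ref{Tri} holds with the
terms containing $s_{-1}$ or $s_{N-1}$ omitted. At a $1\times1$ block it
gives $V_{kk}=0$, which agrees with the block being constant. So
\eqref{factors} holds, and the rest of the proof of Theorem~\ref{LP} is
unchanged.
\end{proof}

\section{The Infinite Case}\label{Infinite}

Let $\alpha_{-1}=-1$ and let $\{\alpha_j\}_{j\geq0}$ be an $l^1$ sequence
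in $\mathbb D$. The sum in \eqref{PB} now runs over $j\geq0$. Restrict
$\LL$ and $\M$ to nonnegative indices, let $\C$ be the product of the
restrictions, and put
$$
K_n^\infty=\frac1n\sum_{k\geq0}(\C^n)_{kk}.
$$
To see that the series converges absolutely, let $\C_0$ be the matrix
with $\alpha_j=0$ for all $j\geq0$. It acts on the standard basis by
$$
\cdots\mapsto\delta_4\mapsto\delta_2\mapsto\delta_0\mapsto\delta_1
\mapsto\delta_3\mapsto\cdots,
$$
so $\C_0^n$ has zero diagonal. Since $1-\rho_j\leq|\alpha_j|$, each factor
of $\C$ differs from the corresponding factor of $\C_0$ by a trace class
operator. Hence $\C^n-\C_0^n$ is trace class, and
$K_n^\infty=\frac1n\Tr(\C^n-\C_0^n)$.

\begin{theorem}[\cite{N}]
For all $n\geq1$,
$$
\{\C,K_n^\infty\}=[\C,i\C^n_+],\qquad
\{\C,\bar K_n^\infty\}=[\C,i(\C^n_+)^*].
$$
\end{theorem}

\begin{proof}
An entry of $\C$ depends on finitely many coefficients, so the brackets
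are finite sums. Let $\partial$ denote $\partial/\partial\alpha_j$ or
$\partial/\partial\bar\alpha_j$, with $j\geq0$. Then $\partial\C$ has
finitely many nonzero entries, and cyclicity of the trace gives
$$
\partial K_n^\infty=\Tr(\C^{n-1}\partial\C)=\Tr(Z_j\,\partial\Theta_j).
$$
This replaces \eqref{dK}, and we conclude as in Theorem~\ref{LPfinite}.
\end{proof}

\end{document}
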